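\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{examp}[equation]{Example}
\newtheorem{rems}[equation]{Remarks}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm plus -0pt minus
-2pt}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hc}{hc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bu}{{\bar{\mathfrak u}}}
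\newcommand{\up}{{\bar{\mathfrak u}^\psi}}
\newcommand{\bU}{{\bar U}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ug}{\mathcal{U}\mathfrak{g}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}

\begin{document}
\title{Singular vectors and differential operators on $G/U$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg and Kazhdan identified the algebra of differential operators on the base affine space
$G/U$ of an adjoint semisimple group with a quantum Hamiltonian reduction built from Whittaker
differential operators. Their proof goes through the geometry of the cotangent bundle of $G/U$ and a
deformation argument. We give a short direct proof, valid for every connected semisimple group.
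The main point is that a nonzero singular vector in the tensor product of a Verma module and a finite
dimensional module has a nonzero image in Whittaker coinvariants. It follows that the inverse of a map
which is easily inverted at the generic highest weight has no poles.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{}
The Weyl group $W$ of a complex semisimple group $G$ acts on the ring $\dd(G/U)$ of algebraic
differential operators on the base affine space. This action, due to Gelfand and Graev, is generated
by partial Fourier transforms, see \cite{BBP}. Ginzburg and Kazhdan \cite{GK} found a
presentation of $\dd(G/U)$ from which a $W$-action can be read off directly. The purpose of this paper is
to prove their theorem by an elementary argument with Verma modules.

The statement involves two kinds of quantum Hamiltonian reduction. First, let $D$ be an algebra and
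$\fk\subset D$ a Lie subalgebra. The classes in $D/D\fk$ killed by left
multiplication by $\fk$ form an algebra $(D/D\fk)^\fk$, with product induced from $D$.
Second, let $Z$ be a commutative algebra with homomorphisms to algebras $D_1$ and $D_2$. Then
$D_1\ot_Z D_2$ is a $(D_1,D_2)$-bimodule, and
\[
(D_1\ot_Z D_2)^Z:=\{y\in D_1\ot_Z D_2\mid zy=yz\ \text{ for all } z\in Z\}
\]
is an algebra with product
\begin{equation}\label{prod}
\Big(\sum_j d_j\ot b_j\Big)\cdot\Big(\sum_k d'_k\ot b'_k\Big)=\sum_{j,k}\,d'_kd_j\ot b_jb'_k .
\end{equation}

\subsection{}\label{notation}
Let $G$ be a connected semisimple group over $\C$, with no condition on its center. Fix opposite Borel subgroups
$B=TU$ and $T\bU$, and write $\g,\fb,\ft,\fu,\bu$ for the Lie algebras of $G,B,T,U,\bU$.
The roots of $\fu$ are positive, $\rho$ is their half-sum, and $\sX\subset\ft^*$ is the character
lattice of $T$. Let $Z=Z\g$ be the center of the enveloping algebra $\ug$, and put
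$S=\UU\ft=\C[\ft^*]$. The Harish-Chandra homomorphism $\hc:Z\to S$ is normalized, as in \cite[\S6.1]{GK}, by the condition
$z-\hc(z)\in\fu\cdot\ug$.

We regard $\ug$ as the subalgebra of left invariant operators in $\dd:=\dd(G)$.
Left translations give a second homomorphism $\ell:\ug\to\dd$. Thus, for $x\in\g$,
\[
(xf)(g)=\tfrac{d}{ds}f(g\exp sx)\big|_{s=0},\qquad
(\ell(x)f)(g)=\tfrac{d}{ds}f(\exp(-sx)g)\big|_{s=0}.
\]
Fix a character $\psi:\bu\to\C$ which is nondegenerate, that is, nonzero on each negative simple root space.
Put $\up=\{x-\psi(x)\mid x\in\bu\}$. One has
\[
\dd(G/U)=(\dd/\dd\fu)^\fu,\qquad \dd^\psi(G/\bU):=(\dd/\dd\up)^{\up}.
\]
The first equality is standard, see \cite[\S3.1]{GR}. The second defines the algebra of Whittaker
differential operators, which we abbreviate to $\dd^\psi$.

The map $\ell$ induces homomorphisms $i:\ug\to\dd(G/U)$ and $i^\psi:\ug\to\dd^\psi$. Differentiating
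the $T$-action $t:gU\mapsto gtU$, with the same sign rule as for $\ell$, gives
$i_r:S\to\dd(G/U)$. Explicitly, $i_r(h)$ is the class of $-h$ for $h\in\ft$. Let $i_T:S\to\dd(T)$ be the
inclusion of invariant operators. We map $Z$ to $\dd(T)$ by $i_T\circ\hc$, and to $\dd^\psi$ by $i^\psi$.

\begin{thm}\label{main}
There is a natural algebra isomorphism
\[
\kappa:\ \dd(G/U)\ \iso\ \big(\dd(T)\ot_{Z\g}\dd^\psi(G/\bU)\big)^{Z\g}
\]
such that $\kappa(i_r(p))=i_T(p)\ot1$ and $\kappa(i(u))=1\ot i^\psi(u)$ for all $p\in\UU\ft$ and $u\in\ug$.
\end{thm}

For $G$ adjoint this is the main result of \cite{GK}, Theorem 1.2.2. The extension to other semisimple
groups was anticipated in \cite[\S1.3]{GK}. The Weyl group acts on the right hand side through its
$\rho$-shifted action on $\dd(T)$, which fixes $\hc(Z)$.

\subsection{}\label{verma}
As in \cite{GK}, the theorem will be deduced from a statement about Verma modules.
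Given a commutative $\C$-algebra $R$ and a linear map $\nu:\ft\to R$, let
$M_R(\nu)=\ug\ot_{\UU\fb}R_\nu$ be the Verma module over $R$ with highest weight $\nu$.
The center acts on it by a homomorphism $\chi_\nu:Z\to R$. Let $V$ be a rational $G$-module and $E=M_R(\nu)\ot V$.
For $\mu\in\sX$, the space of singular vectors of weight $\nu+\mu$ is
\[
E^{\fu,\mu}=\{a\in E\mid \fu a=0,\ \ ha=(\nu(h)+\mu(h))a\ \text{ for all } h\in\ft\}.
\]
Fix a nondegenerate character $\eta$ of $\bu$. For any $\g$-module $E$, let
\[
\pi:\ E\longrightarrow\Wh(E):=E\Big/\sum\nolimits_{x\in\bu}(x-\eta(x))E
\]
be the projection to Whittaker coinvariants. It commutes with $Z$.

The universal Verma module is $M_S(\la)$, where $\la:\ft\to S$ is given by $\la(h)=h-2\rho(h)$.
The shift by $2\rho$ serves only to match the normalization of $\hc$.

\begin{thm}\label{vthm}
Let $V$ be a rational $G$-module and $E=M_S(\la)\ot V$. For every $\mu\in\sX$, the map $\pi$ restricts to a bijection
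\[
E^{\fu,\mu}\ \iso\ \Wh(E)^\mu:=\{n\in\Wh(E)\mid zn=\chi_{\la+\mu}(z)\,n\ \text{ for all } z\in Z\}.
\]
\end{thm}

The idea of the proof is as follows. Over the fraction field of $S$, the module $E$ is a direct sum of Verma modules. So each
$n\in\Wh(E)^\mu$ is the image of a family of singular vectors that depends rationally on the highest weight.
If this family had a pole, its leading coefficient along the pole would be a nonzero singular vector killed by $\pi$.
A computation with principal symbols shows that there is no such vector.

\subsection{Relation to earlier work}
The map $\kappa$, and the reduction of Theorem \ref{main} to Theorem \ref{vthm}, are due to Ginzburg and Kazhdan
\cite[\S6, \S7.1]{GK}. Sections \ref{miura} and \ref{final} give a condensed account of this reduction, with proofs.
Our contribution is the proof of Theorem \ref{vthm}, which replaces Sections 2--5 and 7.2--7.4 of \cite{GK}.
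There, a quasi-classical analogue of the theorem is proved first, using the group scheme of regular centralizers, a
torsor over it, and the Miura variety. That analogue is then lifted by means of asymptotic enveloping algebras, deformation to the
normal bundle, and freeness and base change results from \cite{GR}. We use none of these tools, and we neither use nor reprove
the quasi-classical theorem.

Gannon \cite{Ga} has given another proof of the quasi-classical theorem and extended it to parabolic subgroups.
Theorem \ref{vthm} also has a counterpart on the affine Grassmannian, \cite[\S1.4]{GK}, and Ginzburg \cite[\S1.1]{Gi}
has obtained isomorphisms of that kind for general pointwise pure sheaves. To return from there to differential operators, one
needs geometric Satake and the results of \cite{BF} and \cite{GR}.

The ingredients of our argument have precedents. Theorem \ref{vthm} resembles Soergel's Struktursatz \cite{So}, in the
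Whittaker form due to Backelin \cite{Ba}. Comparing two modules first at the generic point and then in codimension one is a
familiar method, see \cite{BF}, \cite{GR} and, recently, \cite{MWY}. In those papers it involves a reduction to rank one,
which is not needed here. The generic splitting in Lemma \ref{generic} is standard, and is used for Whittaker
vectors in \cite{FSTV}. Lemma \ref{key} could also be deduced from the exactness of the Whittaker functor on category
$\mathcal O$, \cite{Ko2}, \cite{Ba}. We prove it directly, by a leading term argument in the spirit of \cite{Ko2}.

Apart from textbook facts, the only result we quote is Kostant's structure theorem for Whittaker modules,
Theorem \ref{kostant} below. As in \cite{GK}, it serves to rewrite the target of $\kappa$. It plays no part in
the proof of Theorem \ref{vthm}.

\subsection{Layout of the paper}
Theorem \ref{vthm} is proved in Section \ref{sing}. In Section \ref{miura} we express $\dd(G/U)$ and $\dd^\psi$
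in terms of the module $M_S(\la)\ot\C[G]$. Theorem \ref{main} is deduced in Section \ref{final}.

\section{Singular vectors and Whittaker coinvariants}\label{sing}

\subsection{}\label{free}
A rational $G$-module is a direct sum of finite dimensional ones, so in this section we may assume that $\dim V<\infty$.

Let $E=M_R(\nu)\ot V$, and write $1$ for the generator of $M_R(\nu)$. By induction on the PBW degree, $E$ is a free
$R\ot\UU\bu$-module generated by $1\ot V$. Therefore we can identify
\[
\Wh(E)=R\ot V .
\]
In particular, $E$ and $\Wh(E)$ are free $R$-modules whose formation commutes with base change in $R$.
For $x\in\bu$, $m\in M_R(\nu)$ and $v\in V$, we have $\pi(xm\ot v)=\pi\big(m\ot(\eta(x)-x)v\big)$. Iterating, we get
\begin{equation}\label{pi}
\pi(x_1\cdots x_k1\ot v)=(\eta(x_k)-x_k)\cdots(\eta(x_1)-x_1)\,v,\qquad x_1,\dots,x_k\in\bu .
\end{equation}

The Killing form identifies the $B$-module $(\g/\fb)^*$ with $\fu$. It takes $\eta\in\bu^*=(\g/\fb)^*$ to a sum $\se$ of nonzero
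root vectors, one for each simple root. Let $\sh\in\ft$ be the element on which every simple root takes the value $2$.
Then $\se$ and $\sh$ belong to a principal $\mathfrak{sl}_2$-triple, \cite{Ko1}. The eigenvalues of $\ad\sh$ are even, and
$\ad\se$ maps the $j$-eigenspace onto the $(j+2)$-eigenspace for all $j\geq0$. Hence $[\fb,\se]=\fu$, which means that
\begin{equation}\label{dense}
\text{\em the $B$-orbit of $\eta$ is dense in $(\g/\fb)^*$.}
\end{equation}

\subsection{The key lemma}
Here we take $R=\C$.

\begin{lem}\label{key}
For all $\nu\in\ft^*$ and $\mu\in\sX$, the map $\pi$ is injective on $(M_\C(\nu)\ot V)^{\fu,\mu}$.
\end{lem}

\begin{proof}
Let $a\neq0$ belong to this space. The PBW filtration $F_k=\UU_{\leq k}\bu\cdot1$ of $M_\C(\nu)$ is $\fb$-stable, and
$F_k/F_{k-1}\cong\sym^k(\g/\fb)\ot\C_\nu$ as a $\fb$-module. Let $d$ be the least integer with $a\in F_d\ot V$, and let
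$\sigma\in\sym^d(\g/\fb)\ot V$ be the symbol of $a$. Then $\sigma$ is nonzero, is killed by $\fu$, and has weight $\mu$.
So it spans a $B$-stable line. View $\sigma$ as a polynomial map $(\g/\fb)^*\to V$. Its zero set is a proper closed $B$-stable subset.
By \eqref{dense}, we conclude that $\sigma(\eta)\neq0$.

We claim that $\sigma(\eta)$ is the component of $\pi(a)\in V$ in the $\sh$-eigenspace with eigenvalue $\mu(\sh)+2d$.
Write $a$ as a sum of terms $x_1\cdots x_k1\ot v$, where $k\leq d$, each $x_j$ is a root vector of some weight $-\beta_j$,
and $v$ has weight $\mu+\beta_1+\dots+\beta_k$. Expand the product in \eqref{pi}. The summands correspond to the subsets
$J\subset\{1,\dots,k\}$ of indices at which the scalar $\eta(x_j)$ is chosen. The summand for $J$ has weight
$\mu+\sum_{j\in J}\beta_j$, and it vanishes unless $\beta_j$ is simple for every $j\in J$. So it lies in the $\sh$-eigenspace with eigenvalue
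$\mu(\sh)+2|J|$. Now $|J|=d$ only if $k=d$ and $J=\{1,\dots,d\}$, in which case the summand is $\eta(x_1)\cdots\eta(x_d)\,v$.
These summands add up to $\sigma(\eta)$. This proves the claim, and so $\pi(a)\neq0$.
\end{proof}

\begin{examp}
Let $\g=\mathfrak{sl}_2$, with standard basis $e,h,f$, and let $V=\C^2$, with basis $v_+$ and $v_-=fv_+$.
Identify $\nu$ with the number $\nu(h)$. The vectors $a_+=1\ot v_+$ and $a_-=f1\ot v_+-\nu\,(1\ot v_-)$ are singular, and
\[
\pi(a_+)=v_+,\qquad \pi(a_-)=\eta(f)\,v_+-(\nu+1)\,v_- .
\]
Neither image vanishes for any $\nu$. They become proportional at $\nu=-1$, so it is essential to fix the weight $\mu$ in the lemma.
\end{examp}

\subsection{The generic highest weight}
Let $K$ be the fraction field of $S$, and put $E_K=M_K(\la)\ot V$. Let $C\in Z$ be the Casimir element, and
$c_\mu=\chi_{\la+\mu}(C)\in S$. As a function of $\xi\in\ft^*$, one has $c_\mu(\xi)=(\xi+\mu,\ \xi+\mu-2\rho)$.
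The linear term of $c_\mu-c_\gamma$ is $2(\xi,\mu-\gamma)$, so the polynomials $c_\mu$, $\mu\in\sX$, are pairwise distinct.

\begin{lem}\label{generic}
If $n\in\Wh(E_K)$ and $Cn=c_\mu n$, then $n\in\pi(E_K^{\fu,\mu})$.
\end{lem}

\begin{proof}
Order the weights $\gamma$ of $V$ so that $\gamma(\sh)$ is nonincreasing. The partial sums of the weight spaces $V_\gamma$
form a $\fb$-stable filtration of $V$. It induces a filtration of $E_K\cong\ug\ot_{\UU\fb}(K_\la\ot V)$ with one quotient
$M_K(\la+\gamma)^{\oplus\dim V_\gamma}$ for each $\gamma$. The Casimir element acts on these quotients by the distinct scalars $c_\gamma$.
So $E_K$ is the direct sum of the eigenspaces $E_K[\gamma]=\ker(C-c_\gamma)$, and
$E_K[\gamma]\cong M_K(\la+\gamma)^{\oplus\dim V_\gamma}$.

It follows that $n\in\pi(E_K[\mu])$, where $E_K[\mu]=0$ if $\mu$ is not a weight of $V$. The module $E_K[\mu]$ is generated
over $\UU\bu$ by its highest weight space $H\subset E_K^{\fu,\mu}$. Since $\pi(xa)=\eta(x)\pi(a)$ for $x\in\bu$, we have $\pi(E_K[\mu])=\pi(H)$.
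\end{proof}

\subsection{Proof of Theorem \ref{vthm}}\label{vpf}
A vector $a\in E^{\fu,\mu}$ is the image of $1$ under an $S$-linear homomorphism of $\g$-modules $M_S(\la+\mu)\to E$.
Hence $za=\chi_{\la+\mu}(z)a$ for $z\in Z$, and $\pi(a)\in\Wh(E)^\mu$.

View $a\in S\ot\UU\bu\ot V$ and $\pi(a)\in S\ot V$ as vector valued polynomials on $\ft^*$. For each $\xi\in\ft^*$ we have
$a(\xi)\in(M_\C(\xi-2\rho)\ot V)^{\fu,\mu}$ and $\pi(a)(\xi)=\pi(a(\xi))$. So Lemma \ref{key} says that
\begin{equation}\label{zeros}
\text{\em $a$ vanishes at every point where $\pi(a)$ vanishes.}
\end{equation}
In particular, $\pi$ is injective on $E^{\fu,\mu}$.

Now let $n\in\Wh(E)^\mu$. Applying Lemma \ref{generic} and clearing denominators, we find $a\in E^{\fu,\mu}$ and a nonzero
$p\in S$ such that $\pi(a)=pn$. Choose them with $\deg p$ minimal, and suppose that $p$ has an irreducible factor $q$.
By \eqref{zeros}, $a$ vanishes on the hypersurface $q=0$. Hence $a=qa'$ for some $a'\in E$, by the Nullstellensatz.
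Since $E$ and $\Wh(E)$ are torsion free over $S$, we get $a'\in E^{\fu,\mu}$ and $\pi(a')=(p/q)\,n$. This contradicts the minimality of $\deg p$.
So $p$ is a constant, and $n=\pi(a/p)$. \qed

\section{The Miura bimodule}\label{miura}

\subsection{}
Let $u\mapsto\check u$ be the anti-automorphism of $\ug$ such that $\check x=-x$ for $x\in\g$. For $z\in Z$ one has
$\ell(z)=\check z$. Applying the anti-automorphism to $z-\hc(z)\in\fu\cdot\ug$, we obtain the equality
\begin{equation}\label{hc}
i(z)=i_r(\hc(z))\qquad\text{in }\ \dd(G/U).
\end{equation}

Put $\sE=\dd/\fu\dd$, a right $\dd$-module, and $A=\{a\in\sE\mid a\fu=0\}$. Multiplication in $\dd$ makes $A$ an algebra and
$\sE$ an $(A,\dd)$-bimodule.

We identify $A$ with $\dd(G/U)$ as follows. A volume form on a smooth variety defines an anti-automorphism of its ring of differential operators,
called transposition, which fixes functions and sends a vector field $\theta$ to $-\theta-\operatorname{div}\theta$.
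Transposition on $G$, for a bi-invariant form, changes the signs of $x$ and $\ell(x)$ for $x\in\g$. It takes $\dd\fu$ to $\fu\dd$, so it induces an anti-isomorphism
$\dd(G/U)\to A$. Precomposing with transposition on $G/U$, for a $G$-invariant form $\omega$, gives an algebra isomorphism $\dd(G/U)\cong A$.

The vector fields $i(x)$ preserve $\omega$. The pull-back of $\omega$ by $gU\mapsto gtU$ is
$\det(\Ad t^{-1}|_{\g/\fu})\,\omega=(2\rho)(t)\,\omega$, so $\operatorname{div}i_r(h)=-2\rho(h)$. Therefore, under our identification,
\begin{equation}\label{gens}
i(x)=\ell(x)\bmod\fu\dd,\qquad i_r(h)=2\rho(h)-h\bmod\fu\dd,\qquad x\in\g,\ h\in\ft .
\end{equation}
We let $p\in S$ act on $\sE$, and on its quotients, by $p\cdot m=i_r(p)m$.

\subsection{}\label{asverma}
Make $\sE$ a left $\ug$-module by $u*m=m\check u$. In particular, $z*m=m\,\ell(z)$ for $z\in Z$.
Multiplication $\ug\ot\C[G]\to\dd$ is bijective, so
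\[
\sE=\sM\ot\C[G],\qquad\text{where}\quad \sM=\ug/\fu\cdot\ug .
\]
The algebra $S$ acts on the first factor. For $m\in\sM$, $f\in\C[G]$ and $x\in\g$, we have $-mfx=-mxf+m\,x(f)$. So $\sE$ is the tensor product of the $\g$-module $\sM$ and the rational
$G$-module $\C[G]$, on which $G$ acts by right translations.

By the PBW theorem, $\sM$ is freely generated over $S\ot\UU\bu$ by $1$. Further, $\fu*1=0$, and $h*1=-h=\la(h)\cdot1$ by \eqref{gens}.
Thus $\sM=M_S(\la)$. By \eqref{hc}, we have $z*1=i(z)=\hc(z)\cdot1$, so $\chi_\la=\hc$.
Let $\tau_\mu$ be the automorphism of $S$ such that $\tau_\mu(h)=h+\mu(h)$. Then $\tau_\mu\circ\la=\la+\mu$, and hence
\begin{equation}\label{chi}
\chi_{\la+\mu}=\tau_\mu\circ\hc .
\end{equation}

By definition, $A$ is the space of $\fu$-invariants in $\sE$. Decomposing it by weights gives
\[
A=\bigoplus\nolimits_{\mu\in\sX}A^\mu,\qquad A^\mu:=\sE^{\fu,\mu}.
\]
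For $a\in A$ and $h\in\ft$, formula \eqref{gens} shows that $a\,i_r(h)=h*a+2\rho(h)a$. It follows that
\begin{equation}\label{comm}
A^\mu=\{a\in A\mid a\,i_r(p)=i_r(\tau_\mu p)\,a\ \text{ for all } p\in S\}.
\end{equation}
In particular, $A^\mu A^{\mu'}\subset A^{\mu+\mu'}$, and $A^0$ contains the images of $i$ and $i_r$.

\subsection{}\label{bimod}
Following \cite[\S6.1]{GK}, we consider the $(A,\dd^\psi)$-bimodule
\[
\sN=\sE/\sE\up=\dd\big/(\fu\dd+\dd\up),
\]
and write $1_\sN$ for the class of $1$. (The Miura bimodule of \cite{GK} is $\dd(T)\ot_S\sN$.)
Take $\eta=-\psi$. Then $m(x-\psi(x))=-(x-\eta(x))*m$ for $m\in\sE$ and $x\in\bu$. Therefore
\begin{equation}\label{N}
\sN=\Wh(\sE),\qquad \pi(a)=a1_\sN,\qquad z*n=n\,i^\psi(z),
\end{equation}
for $a\in A$, $z\in Z$ and $n\in\sN$.

We now recall Kostant's theorem \cite[\S\S2--4]{Ko2}. For the form stated here, see also \cite{Sk} and \cite[Theorem 6.1]{GG}.

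\begin{thm}\label{kostant}
Put $Y=\ug/\ug\cdot\up$. Let $Q$ be a $\g$-module on which every element of $\up$ acts locally nilpotently, and let
$Q^{\up}$ be the subspace killed by $\up$. Then the action map $Y\ot_ZQ^{\up}\to Q$ is bijective.
\end{thm}

\begin{lem}[cf.\ {\cite[\S6.2]{GK}}]\label{target}
Map $Z$ to $S$ by $\hc$ and to $\dd^\psi$ by $i^\psi$. Then $p\ot b\mapsto p\cdot1_\sN b$ defines an isomorphism of $(S,\dd^\psi)$-bimodules
$S\ot_Z\dd^\psi\iso\sN$.
\end{lem}

\begin{proof}
Let $\g$ act on $Q=\dd/\dd\up$ by left multiplication. For $x\in\bu$, the operator $x-\psi(x)$ on $Q$ is induced by $\ad x$, so it is locally nilpotent.
Theorem \ref{kostant} gives $Y\ot_Z\dd^\psi\cong Q$. The tensor product does not change if we let $z\in Z$ act on both factors as $\check z$.
With this convention, $z$ acts on the second factor as $i^\psi(z)$. Taking $\fu$-coinvariants, we obtain
$(Y/\fu Y)\ot_Z\dd^\psi\cong Q/\fu Q=\sN$. Finally, $Y/\fu Y=\Wh(\sM)$ is freely generated over $S$ by the class of $1$, and $z$ acts on it by $\chi_\la(z)=\hc(z)$.
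\end{proof}

\section{Proof of the main result}\label{final}

\subsection{Proof of Theorem \ref{main}}
We identify $S$ with $i_T(S)\subset\dd(T)$. For $\mu\in\sX$, let $t^\mu\in\C[T]$ be the character such that $[h,t^\mu]=\mu(h)t^\mu$ for all $h\in\ft$.
Then $\dd(T)=\bigoplus_\mu t^\mu S$, and $p\,t^\mu=t^\mu\,\tau_\mu(p)$ for $p\in S$. Lemma \ref{target} gives an identification
\[
\dd(T)\ot_Z\dd^\psi=\bigoplus\nolimits_{\mu\in\sX}\,t^\mu\ot\sN,\qquad t^\mu p\ot b\ \longleftrightarrow\ t^\mu\ot p\cdot1_\sN b .
\]
By \eqref{chi} and \eqref{N}, the left and right actions of $z\in Z$ take the form
\[
z\,(t^\mu\ot n)=t^\mu\ot\chi_{\la+\mu}(z)\cdot n,\qquad (t^\mu\ot n)\,z=t^\mu\ot(z*n).
\]
Therefore
\[
(\dd(T)\ot_Z\dd^\psi)^Z=\bigoplus\nolimits_{\mu\in\sX}\,t^\mu\ot\Wh(\sE)^\mu .
\]
Now apply Theorem \ref{vthm} with $V=\C[G]$. It says that the formula
\begin{equation}\label{kappa}
\kappa(a)=t^\mu\ot a1_\sN,\qquad a\in A^\mu,
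\end{equation}
defines a linear bijection from $\dd(G/U)=\bigoplus_\mu A^\mu$ onto $(\dd(T)\ot_Z\dd^\psi)^Z$.

To see that $\kappa$ is multiplicative, let $a\in A^\mu$ and $a'\in A^{\mu'}$. Write $a1_\sN=\sum_jp_j\cdot1_\sN b_j$ and
$a'1_\sN=\sum_kp'_k\cdot1_\sN b'_k$, with $p_j,p'_k\in S$ and $b_j,b'_k\in\dd^\psi$. By \eqref{comm},
\[
aa'1_\sN=\sum_k\tau_\mu(p'_k)\cdot a1_\sN b'_k=\sum_{j,k}\tau_\mu(p'_k)\,p_j\cdot1_\sN b_jb'_k .
\]
Comparing with \eqref{prod}, we find
\[
\kappa(aa')=\sum_{j,k}t^{\mu+\mu'}\tau_\mu(p'_k)\,p_j\ot b_jb'_k=\sum_{j,k}(t^{\mu'}p'_k)(t^\mu p_j)\ot b_jb'_k=\kappa(a)\,\kappa(a').
\]

Finally, $i_r(p)$ and $i(u)$ lie in $A^0$. We have $i_r(p)1_\sN=p\cdot1_\sN$ by definition. Also $i(u)1_\sN=1_\sN\,i^\psi(u)$, since both sides are the class of $\ell(u)$.
Hence $\kappa(i_r(p))=i_T(p)\ot1$ and $\kappa(i(u))=1\ot i^\psi(u)$. \qed

\begin{rems}
(i) The map \eqref{kappa} is the one constructed in \cite[\S6.2]{GK}, up to sign conventions. It involves no choice beyond the data $(B,T,\psi)$ that enter the statement, because
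invariant volume forms are unique up to scalars. So it is natural with respect to isomorphisms of these data. It is $G\times T$-equivariant, since it is compatible with $i$ and $i_r$.

(ii) The proof of surjectivity in \S\ref{vpf} used only the equation $Cn=c_\mu n$. Consequently, an element of $\dd(T)\ot_{Z\g}\dd^\psi(G/\bU)$ that commutes
with the Casimir element commutes with all of $Z\g$.
\end{rems}

\begin{thebibliography}{MWY}

\bibitem[Ba]{Ba} E. Backelin, {\em Representation of the category $\mathcal O$ in Whittaker categories.}
Int. Math. Res. Not. 1997, no. 4, 153--172.

\bibitem[BBP]{BBP} R. Bezrukavnikov, A. Braverman, L. Positselskii, {\em Gluing of abelian categories and differential operators on the basic affine space.}
J. Inst. Math. Jussieu {\bf 1} (2002), 543--557.

\bibitem[BF]{BF} R. Bezrukavnikov, M. Finkelberg, {\em Equivariant Satake category and Kostant--Whittaker reduction.}
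Mosc. Math. J. {\bf 8} (2008), 39--72.

\bibitem[FSTV]{FSTV} G. Felder, A. Smirnov, V. Tarasov, A. Varchenko, {\em Hypergeometric integrals, hook formulas and Whittaker vectors.}
arXiv:2308.05766.

\bibitem[GG]{GG} W. L. Gan, V. Ginzburg, {\em Quantization of Slodowy slices.}
Int. Math. Res. Not. 2002, no. 5, 243--255.

\bibitem[Ga]{Ga} T. Gannon, {\em The cotangent bundle of $G/U_P$ and Kostant--Whittaker descent.}
arXiv:2407.16844.

\bibitem[Gi]{Gi} V. Ginzburg, {\em Pointwise purity, derived Satake, and symplectic duality.}
arXiv:2508.15958.

\bibitem[GK]{GK} V. Ginzburg, D. Kazhdan, {\em Differential operators on $G/U$ and the Gelfand--Graev action.}
Adv. Math. {\bf 403} (2022); arXiv:1804.05295.

\bibitem[GR]{GR} V. Ginzburg, S. Riche, {\em Differential operators on $G/U$ and the affine Grassmannian.}
J. Inst. Math. Jussieu {\bf 14} (2015), 493--575.

\bibitem[Ko1]{Ko1} B. Kostant, {\em The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group.}
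Amer. J. Math. {\bf 81} (1959), 973--1032.

\bibitem[Ko2]{Ko2} B. Kostant, {\em On Whittaker vectors and representation theory.}
Invent. Math. {\bf 48} (1978), 101--184.

\bibitem[MWY]{MWY} M. Macerato, W. Wei, P. Yu, {\em Equivariant Levi restriction.}
arXiv:2611.31669.

\bibitem[Sk]{Sk} S. Skryabin, {\em A category equivalence.} Appendix to: A. Premet, {\em Special transverse slices and their enveloping algebras.}
Adv. Math. {\bf 170} (2002), 1--55.

\bibitem[So]{So} W. Soergel, {\em Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe.}
J. Amer. Math. Soc. {\bf 3} (1990), 421--445.

\end{thebibliography}
\end{document}
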